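\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\SW}{\mathbf{SW}}
\newcommand{\Tor}{\mathrm{Tor}}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the genus bound for 4-manifolds with $b^+=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the adjunction inequality of Dai, Ho and Li for
surfaces of non-negative square in a 4-manifold with $b^+=1$. We put a large,
explicit K\"ahler metric on a neighborhood of the surface and perturb the
Seiberg-Witten equations by a Thom form. Wall crossing supplies a solution,
and the inequality is read off from the integrated Weitzenb\"ock formula.
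No blow-ups or limits of solutions or harmonic forms are needed.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Throughout, $X$ is a smooth, closed, connected, oriented 4-manifold with
$b^+=1$, and surfaces in $X$ are smoothly embedded, closed, connected and
oriented. Put $\Lambda^i=H^i(X;\Z)/\Tor$, and identify $\Lambda^2$ with
$H_2(X;\Z)/\Tor$. For $A\in\Lambda^2$, the least genus of a surface
representing $A$ is denoted by $mg_X(A)$.

Dai, Ho and Li \cite{DHL} bounded $mg_X$ from below in terms of the cohomology
algebra. We recall their definitions. Let $\tilde b_1$ be the rank of the cup
product $T:\Lambda^1\times\Lambda^1\to\Lambda^2$, that is, $b_1$ minus the rank
of its kernel. Let $\tilde\chi=2+b_2-2\tilde b_1$, and let $\sigma$ be the
signature of $X$.

\begin{definition}
An adjunction class is a characteristic class $c\in\Lambda^2$ with at least one
of the following properties:
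\begin{itemize}
\item[(I)] $c\cdot c>\sigma$;
\item[(II)] $c\cdot c\geq 2\tilde\chi+3\sigma$, and if $T\neq0$ then $c$ has
nonzero product with some element of $\operatorname{Im}T$.
\end{itemize}
Set $h(0)=0$, and for $A\neq0$ set
$$h(A)=\max_c\Big(1+\frac{A\cdot A-|c\cdot A|}{2}\Big),$$
where $c$ runs over the adjunction classes.
\end{definition}

The purpose of this paper is to give a simpler proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1.4]{DHL}}]\label{main}
If $A\in\Lambda^2$ and $A\cdot A\geq0$, then $mg_X(A)\geq h(A)$.
\end{theorem}

For $\CP^2$ this is the Thom conjecture, proved by Kronheimer and Mrowka
\cite{KM}. Strle \cite{S} proved the case $b_1=0$, $A\cdot A>0$, using moduli
spaces on manifolds with cylindrical ends. The proof in \cite{DHL} combines
wall crossing with the blow-up formula, the conjugation symmetry, the
neck-stretching analysis of \cite{KM}, and a vanishing theorem for spheres from
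\cite{MST}. Konno \cite{Ko} recovered Strle's inequality without the blow-up
formula, by blowing up and stretching necks around two surfaces of square zero.
See \cite{DL} for a survey. The recent geometric argument of Krushkal
\cite{Kru} avoids gauge theory, but it concerns surfaces in the 4-ball.

Of these tools we keep only wall crossing, in which surfaces play no part.
Here is the argument for a surface $\Sigma$ with $A=[\Sigma]$ and
$n=A\cdot A>0$. If the Seiberg-Witten equations perturbed by a closed form
$\eta$ have a solution, then
$$([\eta]-2\pi c)^2\leq\int_X\big(|\eta|-s/\sqrt8\big)^2\,dV,$$
where $s$ is the scalar curvature. We write down a metric and a form $\eta_R$
in the class $2\pi RA$ for which the right side is
$$4\pi^2nR^2-8\pi^2R\,(\chi(\Sigma)+n)+O(\log R).$$
By wall crossing there is a solution for $\eta_R$ or for $-\eta_R$. The terms in
$R^2$ cancel, and the terms in $R$ give $\chi(\Sigma)+n\leq|c\cdot A|$.
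The computation is the same in every genus, including zero. Surfaces of square
zero are then handled by cut and paste.

We close the introduction with the sources of the ingredients.

The observation that adjunction classes have nonzero wall crossing is due to
\cite{DHL}. We prove it again from the formula of Li-Liu \cite{LL} and
Okonek-Teleman \cite{OT}, and no result of \cite{DHL} is used.

The estimate above is a perturbed form of Witten's a priori bound \cite{W}.
For $\eta$ self-dual and harmonic it is a step in LeBrun's proof of
\cite[Theorem 1]{LeB}, which is the closest precedent for our method. His
argument applies to any closed form, and this is what lets us dispense with
harmonic forms.

Perturbing by a large symplectic form goes back to Taubes \cite{T}, and
$L^2$ estimates of scalar curvature were used to bound the genus by Kronheimer
\cite{Kr}. Our metric is an instance of Calabi's ansatz, in the form given in
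\cite{HS}. To our knowledge, the new point is the use of this metric and of the
Thom form to reduce the adjunction inequality to the Weitzenb\"ock formula.

\section{Cohomology algebras of $b^+=1$ type and adjunction classes}

For a characteristic class $c$, define an integral skew form on $\Lambda^1$ by
$$u_c(x,x')=\tfrac12\,c\cdot(xx').$$
The next lemma is the only place where the two types of adjunction classes are
distinguished.

\begin{lemma}\label{rank}
Every adjunction class satisfies $c\cdot c\geq\sigma+8-4\rank u_c$.
\end{lemma}

\begin{proof}
For type I this follows from the congruence $c\cdot c\equiv\sigma\pmod 8$.
Since $b_2=2-\sigma$, we have $2\tilde\chi+3\sigma=\sigma+8-4\tilde b_1$.
So for type II it suffices to show that $\rank u_c=\tilde b_1$, and we may
assume $T\neq0$.

As observed in \cite{LL}, $\operatorname{Im}T$ spans a line. Indeed, suppose
$x_1x_2x_3x_4\neq0$ with $x_i\in\Lambda^1$. After changing the sign of $x_1$ if
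necessary, $x_1x_2+x_3x_4$ and $x_1x_3+x_4x_2$ are orthogonal classes of
positive square, contrary to $b^+=1$. Hence the real span of
$\operatorname{Im}T$ is isotropic, and its dimension is at most $b^+=1$.

Thus $xx'=\tau(x,x')f$ for a fixed class $f$ and a skew form $\tau$ of rank
$\tilde b_1$. Then $u_c=\frac12(c\cdot f)\tau$, and $c\cdot f\neq0$ by (II).
\end{proof}

\section{Proof of Theorem \ref{main}}

The case $A=0$ is trivial. So Theorem \ref{main} amounts to the inequality
\begin{equation}\label{adj}
\chi(\Sigma)+A\cdot A\leq|c\cdot A|
\end{equation}
for every adjunction class $c$ and every surface $\Sigma$ whose class $A$ is
nonzero with $A\cdot A\geq0$.

Fix $c$, and fix a spin$^c$ structure whose first Chern class is $c$ modulo
torsion. To find one, start with any spin$^c$ structure, with class $c_0$. By
unimodularity $c-c_0$ is divisible by $2$, and we twist by a line bundle with
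class $(c-c_0)/2$.

\subsection{Seiberg-Witten invariants}

We use the conventions of \cite[Section 2]{LeB}. In particular,
$\xi\wedge*\xi=|\xi|^2dV$ for a 2-form $\xi$. Let $g$ be a metric and $\eta$ a
closed real 2-form. The equations for a unitary connection $B$ on the
determinant line and a positive spinor $\Phi$ are
\begin{equation}\label{sw}
D_B\Phi=0,\qquad (\eta-iF_B)^+=q(\Phi).
\end{equation}
Here $[iF_B]=2\pi c$, and $q$ is the usual quadratic map to self-dual 2-forms,
normalized so that $|\Phi|^2=\sqrt8\,|q(\Phi)|$. For a harmonic spinor $\Phi$,
the integrated Weitzenb\"ock formula reads
\begin{equation}\label{weitz}
0=\int_X\Big(4|\nabla_B\Phi|^2+s|\Phi|^2
+8\langle-iF_B^+,q(\Phi)\rangle\Big)dV.
\end{equation}

Choose an orientation of $H^1(X;\R)$ and a component of the cone of classes of
positive square. Let $\omega_g$ be the self-dual harmonic form of square $1$
whose class lies in this component. When
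\begin{equation}\label{chamber}
([\eta]-2\pi c)\cdot[\omega_g]
\end{equation}
is nonzero, the equations \eqref{sw} define the Seiberg-Witten invariant, a
linear function on $\bigwedge^*(H_1(X;\Z)/\Tor)$. It is zero if \eqref{sw} has no
solution. It depends on $(g,\eta)$ only through the sign of \eqref{chamber},
and its two values are denoted by $\SW_\pm$; see \cite[Section 3]{OT}. The
expected dimension of the moduli space is
$$w_c=\frac{c\cdot c-2\chi(X)-3\sigma}{4}=b_1+\frac{c\cdot c-\sigma-8}{4}.$$

Regard $u_c$ as an element of $\bigwedge^2(H_1(X;\Z)/\Tor)$, and identify the
top exterior power with $\Z$. We quote the wall crossing formula, which
extends those of \cite{KM,LL}.

\begin{theorem}[{\cite[Proposition 14 and Theorem 16]{OT}}]\label{wall}
Let $m\geq0$ be an integer with $0\leq b_1-2m\leq w_c$. For every
$\lambda\in\bigwedge^{b_1-2m}(H_1(X;\Z)/\Tor)$,
$$\SW_+(\lambda)-\SW_-(\lambda)=\pm\frac{1}{m!}\,\lambda\wedge u_c^m.$$
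\end{theorem}

We need one lemma to produce solutions and one to estimate them.

\begin{lemma}\label{exist}
Suppose $A\cdot A>0$, and let $R$ be sufficiently large in terms of $A$ and
$c$. For every metric $g$ and every closed form $\eta$ in the class $2\pi RA$,
the equations \eqref{sw} have a solution for at least one of the perturbations
$\eta$, $-\eta$.
\end{lemma}

\begin{proof}
Let $2m=\rank u_c$. Then $u_c^m\neq0$, so $\lambda\wedge u_c^m\neq0$ for some
$\lambda$ of degree $b_1-2m$. Lemma \ref{rank} says precisely that
$b_1-2m\leq w_c$. By Theorem \ref{wall}, one of $\SW_\pm$ is nonzero.

For large $R$, all the classes $RA+tc$ with $|t|\leq1$ have positive square.
Since $b^+=1$, none of them is orthogonal to $[\omega_g]$. Hence $RA-c$ and
$RA+c$ pair with $[\omega_g]$ with the same sign. This means that
\eqref{chamber} has opposite signs for $\eta$ and $-\eta$, so one of them lies
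in a chamber with nonzero invariant.
\end{proof}

\begin{lemma}\label{estimate}
If \eqref{sw} has a solution, then
$$([\eta]-2\pi c)^2\leq\int_X\big(|\eta|-s/\sqrt8\big)^2\,dV.$$
\end{lemma}

\begin{proof}
Write $q=q(\Phi)$. Substitute $-iF_B^+=q-\eta^+$ and $|\Phi|^2=\sqrt8\,|q|$ into
\eqref{weitz}, drop the gradient term, and use
$\langle\eta^+,q\rangle\leq|\eta||q|$. This gives
$$\int_X|q|^2\,dV\leq\int_X\big(|\eta|-s/\sqrt8\big)|q|\,dV.$$
By the Cauchy-Schwarz inequality,
$\|q\|_{L^2}\leq\big\||\eta|-s/\sqrt8\big\|_{L^2}$.
The closed form $\xi=\eta-iF_B$ represents $[\eta]-2\pi c$ and has $\xi^+=q$.
Therefore
$[\xi]^2=\|\xi^+\|_{L^2}^2-\|\xi^-\|_{L^2}^2\leq\|q\|_{L^2}^2$.
\end{proof}

\subsection{The case $A\cdot A>0$}

The following proposition involves no gauge theory.

\begin{prop}\label{cap}
Let $\Sigma\subset X$ be a surface with class $A$, and suppose
$n=A\cdot A>0$. For each $R\geq3$ there are a metric $g_R$ on $X$, with scalar
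curvature $s$, and a closed form $\eta_R$ in the class $2\pi RA$, such that as
$R\to\infty$,
$$\int_X\big(|\eta_R|-s/\sqrt8\big)^2\,dV
=4\pi^2nR^2-8\pi^2R\,(\chi(\Sigma)+n)+O(\log R).$$
\end{prop}

\begin{proof}[Proof of \eqref{adj} for $A\cdot A>0$, assuming Proposition
\ref{cap}]
For each large $R$, Lemma \ref{exist} gives a sign $\epsilon$ such that
\eqref{sw} has a solution for the pair $(g_R,\epsilon\eta_R)$. By Lemma
\ref{estimate},
$$4\pi^2\big(nR^2-2\epsilon R\,c\cdot A+c\cdot c\big)
\leq4\pi^2nR^2-8\pi^2R\,(\chi(\Sigma)+n)+O(\log R).$$
Thus $\chi(\Sigma)+n\leq|c\cdot A|+O(R^{-1}\log R)$. Let $R\to\infty$.
\end{proof}

\subsection{The case $A\cdot A=0$}

We deduce this from the previous case by the standard operations of tubing and
resolving intersections.

Since $A\neq0$, there is a surface $S$ transverse to $\Sigma$ with
$p=[S]\cdot A>0$. Suppose two points of $S\cap\Sigma$ have opposite signs. Join
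them by an arc in $\Sigma$ that avoids the other intersection points, and remove
them by tubing $S$ along the arc. Repeating this, we may assume that
$S\cap\Sigma$ consists of $p$ positive points.

The normal bundle of $\Sigma$ is trivial. Take $k$ disjoint parallel copies of
$\Sigma$, and resolve their $kp$ intersections with $S$, each time replacing two
disks by an annulus. The result is a connected surface $S_k$ in the class
$[S]+kA$, with
$$\chi(S_k)=\chi(S)+k\chi(\Sigma)-2kp,\qquad [S_k]^2=[S]^2+2kp.$$
For large $k$ the square is positive, so \eqref{adj} holds for $S_k$:
$$\chi(S)+[S]^2+k\chi(\Sigma)\leq|c\cdot[S]|+k|c\cdot A|.$$
Dividing by $k$ and letting $k\to\infty$ gives $\chi(\Sigma)\leq|c\cdot A|$.
This is \eqref{adj}.

\subsection{Proof of Proposition \ref{cap}}

Choose a metric $g_\Sigma$ of area $2\pi n$ on $\Sigma$, with area form $\alpha$
and Gauss curvature $K$. Let $Y\to\Sigma$ be the unit normal circle bundle. Its
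Euler number is $n$, so it has a connection whose angular form $\psi$, of period
$2\pi$ on the fibers, satisfies $d\psi=-\alpha$. Put $\theta=-\psi$.

Fix a closed tubular neighborhood $N$ of $\Sigma$ and a radial collar
$Y\times[1,2]\subset N$, whose coordinate $y$ equals $1$ on $\partial N$.
For each $R\geq3$, reparametrize the fiber radius $r$ so that
$N=\{r^2\leq R-1\}$ and $y=R-r^2$ on the collar. The same formula extends $y$ to
a function $N\to[1,R]$, with $\Sigma=\{y=R\}$.

\medskip\noindent{\bf The model.} On $N\setminus\Sigma$ define
$$k_R=\frac{dy^2}{\varphi}+\varphi\,\theta^2+y\,g_\Sigma,
\qquad \varphi=2y\Big(1-\frac yR\Big),$$
$$\omega=d(y\theta)=dy\wedge\theta+y\,\alpha.$$
Both extend smoothly over $\Sigma$, and $k_R$ remains positive definite, because
$$k_R=\frac{2y}{R}(dr^2+r^2\theta^2)+\frac{2(R+y)}{Ry}(r\,dr)^2+y\,g_\Sigma,
\qquad \omega=R\alpha-d(r^2\theta).$$
The metric $k_R$ is K\"ahler with K\"ahler form $\omega$, but we need only the
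three formulas
\begin{equation}\label{model}
|\omega|=\sqrt2,\qquad dV=y\,dy\wedge\theta\wedge\alpha,\qquad
s=\frac{2K-4}{y}+\frac{12}{R}.
\end{equation}
The first two are immediate. For the third, put $a=\sqrt\varphi$, $b=\sqrt y$
and $dt=dy/a$, so that $k_R=dt^2+a^2\theta^2+b^2g_\Sigma$. By O'Neill's formula,
a level set of $t$ has scalar curvature $2K/b^2-a^2/(2b^4)$. Its principal
curvatures are $\dot a/a,\ \dot b/b,\ \dot b/b$. The Gauss and Riccati equations
then give
$$s=\frac{2K}{b^2}-\frac{a^2}{2b^4}-\frac{2\ddot a}{a}-\frac{4\ddot b}{b}
-\frac{4\dot a\dot b}{ab}-\frac{2\dot b^2}{b^2}
=\frac{2K}{y}-\varphi''-\frac{2\varphi'}{y}.$$
Here dots and primes denote derivatives in $t$ and $y$, and the second equality
uses $\dot a=\varphi'/2$ and $\dot b=a/(2b)$. Substituting $\varphi$ yields
\eqref{model}.

\medskip\noindent{\bf Extension to $X$.} Fix a metric $g_0$ on $X$ and a smooth
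cutoff $\beta(y)\in[0,1]$ that equals $0$ near $y=1$ and $1$ for $y\geq2$. Extend
$\beta$ by zero outside $N$, and put
$$g_R=(1-\beta)g_0+\beta k_R,\qquad \eta_R=d(\beta y\theta).$$
On $C=\{y\geq2\}$ these agree with $k_R$ and $\omega$, so they are smooth on $X$.
The form $\eta_R$ is closed and supported in the interior of $N$. Its integral
over each fiber is $2\pi R$, since $\beta y$ runs from $0$ at the boundary to $R$
at the center. By the Thom isomorphism, $[\eta_R]=2\pi RA$.

\medskip\noindent{\bf The integral.} The compact set $\overline{X\setminus C}$ is
independent of $R$. On it $\eta_R$ is independent of $R$, and the metric $g_R$
depends smoothly on $1/R\in[0,\frac13]$. So this set contributes $O(1)$.

On $C$ the integrand is $2-s+s^2/8$. Using \eqref{model} together with
$\int_\Sigma\alpha=2\pi n$ and $\int_\Sigma K\alpha=2\pi\chi(\Sigma)$, we find
\begin{align*}
\int_C2\,dV&=8\pi^2n\int_2^Ry\,dy=4\pi^2nR^2+O(1),\\
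\int_Cs\,dV&=8\pi^2\int_2^R\Big(\chi(\Sigma)-2n+\frac{6ny}{R}\Big)dy
=8\pi^2R\,(\chi(\Sigma)+n)+O(1).
\end{align*}
Finally, $y\leq R$ implies that $|s|y$ is bounded on $C$ independently of $R$.
Hence
$$\int_Cs^2\,dV=O\Big(\int_2^R\frac{dy}{y}\Big)=O(\log R).$$
This proves Proposition \ref{cap}, and with it Theorem \ref{main}. \qed

\section{Applications}

Two known cases illustrate the two types of adjunction classes, and show that
nothing is lost in the estimate.

\subsection{The Thom conjecture}
On $\CP^2$, with generator $H$, the class $c=3H$ is of type I. For a surface of
degree $d>0$, \eqref{adj} gives $g(\Sigma)\geq(d-1)(d-2)/2$. This is the theorem
of \cite{KM}, and smooth algebraic curves attain the bound.

\subsection{Ruled surfaces}
Let $X=S^2\times\Sigma_\gamma$ with $\gamma\geq1$, and let $f$ and $e$ be the
classes of $S^2$ and $\Sigma_\gamma$. Then $\tilde b_1=2\gamma$, and
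$c=2e+(2-2\gamma)f$ is of type II but not of type I. For $A=af+be$ with $a,b>0$
and $a\geq(\gamma-1)b$, \eqref{adj} gives
$$\chi(\Sigma)\leq2a+(2-2\gamma)b-2ab.$$
Equality holds for the surface obtained by resolving the union of $a$ copies of
$S^2$ and $b$ copies of $\Sigma_\gamma$. Further cases of sharpness, which we do
not revisit, are given in \cite[Theorem 1.5]{DHL}.

\end{document}
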